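# A Short Robustness Proof for Distributed Arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Feist, Herold, Simkin, and Wagner gave a peer-to-peer storage protocol for data availability sampling that tolerates churn and any number of malicious parties. Their proof of its robustness follows each stored symbol through a sequence of intermediate storage conditions, and it uses thirteen auxiliary statements.

We prove the same theorem from two short lemmas. The first says that a party's age alone guarantees which subnets it belongs to and which data it holds. It takes one induction on arrival time. The second is a union bound. The protocol, assumptions, delays, and error bound are unchanged.

## 1 Introduction

In data availability sampling [1, 5], clients test whether a large encoded file can be recovered by requesting a few random symbols. Those symbols have to be kept by an open network, whose members may leave or misbehave.

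**Robust Distributed Arrays.** Feist, Herold, Simkin, and Wagner [4] formalize this task and solve it by hashing parties into a grid. Each column replicates one part of the file, and a party reaches a column through its own row. Their main theorem guarantees that most positions can be written and read at any time, as long as enough honest parties are online. The main difficulty is churn. Everyone who first received a symbol may eventually leave, and a newcomer can only inherit the symbol from a party that has itself joined and synchronized successfully.

### 1.1 Our Contribution

We give a shorter proof of the main theorem of [4], restated below as Theorem 1. No lemma of [4] is used.

**One Invariant.** All newcomers run the same joining routine on the same timetable. Consider a step that starts $o$ rounds after arrival and takes at most $d$ rounds. A party arriving in round $a$ can be helped through this step by a suitable party that is present from round $a-d$ to round $a+o+d$. That helper has finished the step when the newcomer starts it, and it stays until the newcomer is done. With subnet delay $D$ and synchronization delay $S$, the routine has three steps:

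| Step | Start $o$ | Duration $d$ | Helper's stay $o+2d$ |
|---|---|---|---|
| Enter the row | $0$ | $D$ | $2D$ |
| Enter the column | $2$ | $D$ | $2D+2$ |
| Fetch the data | $D+2$ | $S$ | $2S+D+2$ |

The last column lists exactly the three overlap lengths assumed in [4]. We can therefore treat holding the data as a third stage of joining, and prove by one induction that every honest party completes each stage on time (Lemma 1).

**What Is Removed.** The deterministic part of the original proof has seven lemmas, three corollaries, and a proposition. It introduces three storage events, two of them indexed by pairs of rounds. A second induction converts between these events, and retrieval splits into three timing cases. Lemma 1 and a short final argument replace all of this. Its data claim covers recent and old writes at once, so retrieval has a single case. Giving the initial parties infinite age also removes the separate treatment of the first rounds.

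**The Subnet Protocol.** Theorem 1 assumes a robust subnet discovery protocol. As a supplement, Appendix A gives a short proof that the concrete protocol of [4] meets this assumption.

### 1.2 Related Work

**Distributed Arrays.** The model, construction, and theorem are due to [4], which contains the only earlier proof we know of. We keep its division into a deterministic and a probabilistic part, its corruption sets, and its choice of helpers for entering subnets. Lemma 2 is its union bound over blocks of time, applied once for both columns and cells. We also cover the case where $\varepsilon k_2$ is not an integer. Tran, Truong, and Le [6] study a coded variant of the grid under a different robustness notion, which bounds the failure probability of a single query.

**Registers under Churn.** The principle that a process either hears a write directly or learns it while joining is familiar from shared registers in dynamic systems. See Baldoni, Bonomi, Kermarrec, and Raynal [3] and Attiya et al. [2]. Part (c) of Lemma 1 uses this dichotomy.

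## 2 Notation and Model

We work in the model of [4] and write $[n]=\{1,\dots,n\}$.

**Network Model.** Time proceeds in rounds. A message sent in round $t$, possibly to the sender itself, arrives in round $t+1$ over an authenticated channel. All parties can query a random oracle.

**Join and Leave Schedules.** A *schedule*, fixed independently of the oracle, determines when honest parties arrive and leave. The *initial* parties know each other and run $\mathsf{Init}$ in round $0$, and honest parties do nothing else in that round. Any other honest party calls $\mathsf{Join}$ at the start of some round $a\ge1$, with a list of honest contacts given by the schedule. Parties leave at the end of a round and never return. They are *active* from arrival to departure, inclusive. An active party is *fully joined* if it is initial or its $\mathsf{Join}$ call has terminated.

**Adversarial Model.** The adversary controls arbitrarily many further parties and may extend the contact lists. It chooses the remaining interface calls of honest parties, as well as the order in which calls and messages are processed within a round. Cryptographic primitives are idealized.

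**Age.** We add one piece of notation to the model.

**Definition 1 (Age and Spanning).** The *arrival time* $a(P)$ of an honest party is the round in which it calls $\mathsf{Join}$, or $-\infty$ if it is initial. Its *age* in round $t$ is $t-a(P)$. It *spans* $[u,v]$ if $a(P)\le u$ and it does not leave before the end of round $v$.

Endpoints may be negative. For $v\ge0$, spanning $[u,v]$ means being active from round $\max\{0,u\}$ to round $v$. In each such round $t$, the party has age at least $t-u$.

## 3 Robust Distributed Arrays

A distributed array offers $\mathsf{Store}(h,i,x)$ and $\mathsf{Get}(h,i)$, where $h$ is a handle, $i\in[m]$ a position, and $x$ a symbol. An *entry* $(h,i,x)$ is *valid* if it satisfies a fixed predicate $\mathsf{Pred}$. The predicate is *position-binding* if two different valid symbols for the same $(h,i)$ cannot be found. As in [4], this is idealized: no such pair occurs in a run.

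**Definition 2 (Robustness [4]).** A protocol is $(\mathsf{Pred},\varepsilon,\delta,T,\Delta_1,\Delta_2,\mathcal S)$-*robust* if the following holds for each adversary and each schedule in $\mathcal S$. With probability at least $1-\delta$, there are sets $C_P^t\subseteq[m]$, for honest $P$ and $0\le t\le T$, with two properties.

- *Bounded size.* Each set has at most $\varepsilon m$ elements.
- *Correctness.* Let $s+\Delta_1\le g\le T$, and let $P,P'$ be honest. Suppose that $P$ is fully joined in round $s$ and calls $\mathsf{Store}(h,i,x)$ on a valid entry in that round. Suppose that $P'$ calls $\mathsf{Get}(h,i)$ in round $g$ and is fully joined in rounds $g,\dots,g+\Delta_2$. If $i\notin C_P^s\cup C_{P'}^g$, then this call returns $x$ by round $g+\Delta_2$.

## 4 The Construction

This section recalls the protocol and theorem of [4].

### 4.1 Subnet Discovery

A subnet discovery protocol $\Pi_{\rm sub}$ offers $\mathsf{CreateSubnet}(\sigma,\mathbf P)$, $\mathsf{JoinSubnet}(\sigma,Q)$, and $\mathsf{GetPeers}(\sigma)$, where $\sigma$ identifies a subnet. Its own $\mathsf{Init}$ and $\mathsf{Join}$ finish in the round in which they are called.

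The parties of an honest set $\mathbf P$ are the *founders* of $\sigma$ if they all call $\mathsf{CreateSubnet}(\sigma,\mathbf P)$ in round $0$, honest parties make no other creation call for $\sigma$, and no honest party calls $\mathsf{JoinSubnet}$ for $\sigma$ in round $0$.

**Definition 3 (Subnet Robustness [4]).** Fix a delay $D$. An honest party is *in $\sigma$ in round $t$* if it is active in round $t$ and either

- it is a founder of $\sigma$, or
- in some round $b\le t-D$ it called $\mathsf{JoinSubnet}(\sigma,Q)$ for an honest $Q$ that is in $\sigma$ in all rounds $b,\dots,b+D$.

The protocol is $(\delta_{\rm sub},T_{\rm sub},D,\mathcal S_{\rm sub})$-*robust* if, for each adversary and each schedule in $\mathcal S_{\rm sub}$, with probability at least $1-\delta_{\rm sub}$ the following holds for all $\sigma$ and all $t\in[T_{\rm sub}]$:

> $(*)$ If honest parties $P,P'$ are both in $\sigma$ in round $t$, then a call to $\mathsf{GetPeers}(\sigma)$ by $P$ in round $t$ returns, in that round, a set containing $P'$.

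### 4.2 Construction

The protocol $\Pi$ has integer parameters $D,S\ge2$ and $k_1,k_2\ge1$, where $k_2$ divides $m$.

**Overall Structure.** The oracle assigns each party $P$ a uniform cell $(r(P),c(P))\in[k_1]\times[k_2]$. Position $i$ belongs to column $c(i)=\lceil ik_2/m\rceil$. There is a subnet $\mathsf{row}_r$ for each row and a subnet $\mathsf{col}_c$ for each column. The schedule marks some parties as *bootstrap nodes*. The *row subnets of $P$* are all row subnets if $P$ is a bootstrap node, and just $\mathsf{row}_{r(P)}$ otherwise. On arrival, each party starts $\Pi_{\rm sub}$ through the corresponding $\mathsf{Init}$ or $\mathsf{Join}$ call.

Parties record only valid entries and never delete them. By position-binding, a party that records an entry *holds* it until it leaves.

**Setup.** The initial parties call $\mathsf{CreateSubnet}$ so that each is a founder of its row subnets and its column subnet.

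**Store.** To store a valid entry $(h,i,x)$, party $P$ calls $\mathsf{GetPeers}(\mathsf{row}_{r(P)})$ and sends $(\mathtt{store},h,i,x)$ to the returned parties in cell $(r(P),c(i))$. A recipient of a valid $\mathtt{store}$ message records the entry and forwards it to everyone in $\mathsf{GetPeers}(\mathsf{col}_{c(i)})$. Valid forwarded entries are recorded on receipt.

**Get.** Party $P$ sends $(\mathtt{get},h,i)$ to the parties in cell $(r(P),c(i))$, found in the same way. A recipient holding an entry for $(h,i)$ replies with it at once. Party $P$ returns the symbol of the first valid reply received within two rounds, and $\bot$ if there is none.

**Join.** A party $P$ of column $c$ that arrives in round $a$ proceeds as follows.

1. In round $a$, it calls $\mathsf{JoinSubnet}(\sigma,B)$ for each of its row subnets $\sigma$ and each contact $B$. It also sends $\mathtt{join}$ to its contacts. A bootstrap node receiving this message calls $\mathsf{GetPeers}$ on all row subnets and replies at once with the returned parties of column $c$.
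2. In round $a+2$, it calls $\mathsf{JoinSubnet}(\mathsf{col}_c,Q)$ for each $Q$ named in a reply.
3. In round $a+D+2$, it sends $\mathtt{sync}$ to everyone in $\mathsf{GetPeers}(\mathsf{col}_c)$, and $\mathsf{Join}$ terminates. A recipient copies the entries it holds on receipt and sends the copy at most $S-2$ rounds later. Party $P$ records all valid entries in these replies.

An active party is thus fully joined exactly when its age is at least $D+2$.

### 4.3 Robustness

Set $M=\max\{2D+2,\;2S+D+2\}$.

**Definition 4 (Admissible Schedules [4]).** A schedule in $\mathcal S_{\rm sub}$ is $(N,L,\mathcal S_{\rm sub})$-*admissible* if

- for every $t\ge0$, at least $N$ honest parties span $[t,t+L]$, and
- for every honest party arriving in a round $a\ge1$, all scheduled contacts are bootstrap nodes, and one of them spans $[a-D,a+D]$.

**Theorem 1 (Robustness of $\Pi$ [4]).** *Let $\mathsf{Pred}$ be position-binding and let $\Pi_{\rm sub}$ be $(\delta_{\rm sub},T_{\rm sub},D,\mathcal S_{\rm sub})$-robust. Take integers $N\ge1$ and $L\ge M$, and any $0<\varepsilon<1$. Put $T=T_{\rm sub}-1$, and let $\mathcal S$ be the class of $(N,L,\mathcal S_{\rm sub})$-admissible schedules. Then $\Pi$ is $(\mathsf{Pred},\varepsilon,\delta,T,2,2,\mathcal S)$-robust with*

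$$
\delta\le\delta_{\rm sub}+\Bigl\lceil\frac{T+2}{L-M+1}\Bigr\rceil\Bigl(k_1\,2^{H_2(\varepsilon)k_2}\,e^{-\varepsilon N/k_1}+k_2\,e^{-N/k_2}\Bigr),
$$

*where $H_2(\varepsilon)=-\varepsilon\log_2\varepsilon-(1-\varepsilon)\log_2(1-\varepsilon)$.*

## 5 Proof of Theorem 1

Fix an adversary and an admissible schedule, and put $A=D+2+S$.

### 5.1 Good Events

We use two events.

- $\mathsf{SubnetsGood}$: property $(*)$ holds for all subnets in rounds $1,\dots,T$.
- $\mathsf{GridGood}$: for every integer $u\le T$, the honest parties spanning $[u,u+M]$ meet every column and miss at most $\varepsilon k_2$ cells in each row.

### 5.2 The Protocol Works under the Good Events

Call a valid entry $(h,i,x)$ *announced in column $c=c(i)$ in round $u$* if, in that round, an honest party in $\mathsf{col}_c$ processes $(\mathtt{store},h,i,x)$.

**Lemma 1 (Age Suffices).** *Assume both good events. Let $P$ be an honest party of column $c$ that is active in a round $t\le T$.*

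- *(a) If its age is at least $D$, then $P$ is in each of its row subnets in round $t$.*
- *(b) If its age is at least $D+2$, then $P$ is in $\mathsf{col}_c$ in round $t$.*
- *(c) If its age is at least $A$, then at the end of round $t$ it holds every entry announced in column $c$ before round $t$.*

*Proof.* We use induction on $a=a(P)\in\{-\infty,1,2,\dots\}$, proving the three parts in order and for all $t$. The hypothesis is applied only to helpers that arrived strictly before $P$, and only in rounds up to $t$. Initial parties are founders, so in (a) and (b) we may assume $a\ge1$.

(a) Here $a+D\le t$. By admissibility, $P$ has a contact $B$ that is a bootstrap node and spans $[a-D,a+D]$. By induction, $B$ is in every row subnet in rounds $a,\dots,a+D$. Party $P$ joins its row subnets via $B$ in round $a$, so Definition 3 gives the claim.

(b) Here $a+D+2\le t$. Since $2D+2\le M$, the event $\mathsf{GridGood}$ provides an honest $Q$ of column $c$ spanning $[a-D,a+D+2]$. By induction, $Q$ and the contact $B$ from (a) are both in $\mathsf{row}_{r(Q)}$ in round $a+1$. By $(*)$, the reply of $B$ to $\mathtt{join}$ therefore names $Q$, and $P$ calls $\mathsf{JoinSubnet}(\mathsf{col}_c,Q)$ in round $a+2$. By induction, $Q$ is in $\mathsf{col}_c$ in rounds $a+2,\dots,a+2+D$. Again Definition 3 gives the claim.

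(c) Consider an entry announced in round $u<t$, and put $f=a+D+2$, so that $f+S\le t$.

Suppose $f\le u$, which includes the case that $P$ is initial. Then $P$ is in $\mathsf{col}_c$ in round $u$ by (b). By $(*)$, the announcing party forwards the entry to $P$, which records it in round $u+1\le t$.

Suppose instead $u<f$. Since $2S+D+2\le M$, the event $\mathsf{GridGood}$ provides an honest $R$ of column $c$ spanning $[a-S,f+S]$. Its age in round $f$ is at least $A$. By induction, $R$ is in $\mathsf{col}_c$ in round $f$ and holds the entry at the end of that round. By (b) and $(*)$, party $P$ sends $\mathtt{sync}$ to $R$ in round $f$. So $R$ copies the entry in round $f+1$ and sends it by round $f+S-1$. Party $P$ records it by round $f+S\le t$. ∎

### 5.3 The Good Events Are Likely

The protocol $\Pi$ starts $\Pi_{\rm sub}$ at each party on arrival and uses it only through its interfaces. The adversary together with the rest of $\Pi$ is therefore an adversary against $\Pi_{\rm sub}$ under the same schedule. Hence $\mathsf{SubnetsGood}$ fails with probability at most $\delta_{\rm sub}$.

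For the other event, put

$$
w=L-M+1,\qquad K=\lceil (T+2)/w\rceil,\qquad \beta=2^{H_2(\varepsilon)k_2}e^{-\varepsilon N/k_1}.
$$

**Lemma 2 (The Grid Is Populated).** *The event $\mathsf{GridGood}$ fails with probability at most $K(k_1\beta+k_2e^{-N/k_2})$.*

*Proof.* For each $n\in\{0,\dots,K-1\}$, use the schedule alone to choose a *cohort* of $N$ honest parties spanning $[nw,nw+L]$. Cohort $0$ consists of initial parties. For $u\le T$, the cohort with $n=\lfloor\max\{0,u\}/w\rfloor$ spans $[u,u+M]$, because its members have arrival time at most $u$ and $u+M\le nw+w-1+M=nw+L$. It thus suffices that each cohort meets every column and misses at most $\varepsilon k_2$ cells per row.

Fix a cohort and let $q=e^{-N/(k_1k_2)}$. The cells of its members are independent and uniform, so it misses a given set of $j$ cells with probability

$$
\Bigl(1-\frac{j}{k_1k_2}\Bigr)^N\le q^j .
$$

In particular, it misses a given column with probability at most $q^{k_1}=e^{-N/k_2}$.

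We claim that it misses more than $\varepsilon k_2$ cells of a given row with probability at most

$$
\beta=(q/\varepsilon)^{\varepsilon k_2}(1-\varepsilon)^{-(1-\varepsilon)k_2}.
$$

If $q>\varepsilon$, then $\beta>1$ and the claim is trivial. Otherwise, let $j=\lceil\varepsilon k_2\rceil$. The binomial theorem gives $\binom{k_2}{j}\varepsilon^j(1-\varepsilon)^{k_2-j}\le1$, so the probability is at most

$$
\binom{k_2}{j}q^j\le(q/\varepsilon)^j(1-\varepsilon)^{-(k_2-j)}\le\beta .
$$

The last step uses $q\le\varepsilon$ and $j\ge\varepsilon k_2$. A union bound over rows, columns, and cohorts completes the proof. ∎

### 5.4 Completing the Proof

*Proof of Theorem 1.* By Section 5.3, both good events hold except with the stated probability. Assume they hold, and define

$$
C_P^t=\bigl\{\,i\in[m]:\text{ no honest party in cell }(r(P),c(i))\text{ spans }[t-A,\,t+1]\,\bigr\}.
$$

*Bounded size.* Since $A+1\le M$, the event $\mathsf{GridGood}$ shows that at most $\varepsilon k_2$ columns contribute to $C_P^t$. Each contributes $m/k_2$ positions, so $|C_P^t|\le\varepsilon m$.

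*Correctness.* Take $P,P',s,g$ and $(h,i,x)$ as in Definition 2, so that $1\le s$ and $s+2\le g\le T$. Let $c=c(i)$.

Since $i\notin C_P^s$, some honest $W$ in cell $(r(P),c)$ spans $[s-A,s+1]$. By Lemma 1(a), both $P$ and $W$ are in $\mathsf{row}_{r(P)}$ in round $s$. By $(*)$, party $W$ receives the $\mathtt{store}$ message in round $s+1$, when it is in $\mathsf{col}_c$ by Lemma 1(b). The entry is thus announced in round $s+1<g$.

Since $i\notin C_{P'}^g$, some honest $W'$ in cell $(r(P'),c)$ spans $[g-A,g+1]$. By Lemma 1(a) and $(*)$ again, $W'$ receives the $\mathtt{get}$ message in round $g+1$. By Lemma 1(c), it already holds the entry at the end of round $g$. Its reply reaches $P'$ in round $g+2$. Every valid reply carries $x$ by position-binding, so $P'$ returns $x$ by that round. ∎

**Remark 1 (Lifetime).** The proof uses $(*)$ only up to round $T$. Theorem 1 therefore also holds with $T=T_{\rm sub}$.

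## Appendix A: Subnet Discovery Protocol

This appendix is not needed for Theorem 1. It applies the same step, from a party to its older helper, to the basic subnet protocol of [4].

**Protocol Overview.** For each subnet, a party keeps a growing set of parties it *knows*, which $\mathsf{GetPeers}$ returns. Founders start out knowing all founders. If $P$ calls $\mathsf{JoinSubnet}(\sigma,Q)$ in round $b$, it adds itself and $Q$ to its set, and two exchanges follow.

- *Push.* Party $P$ notifies $Q$. In round $b+1$, party $Q$ forwards the name $P$ to everyone it knows and adds $P$ to its set. The recipients add $P$ in round $b+2$.
- *Pull.* In round $b+4$, party $P$ requests the set of $Q$. It is sent in round $b+5$, and $P$ adds its contents in round $b+6$.

**Theorem 2 (Robustness of the Subnet Protocol [4]).** *This protocol is robust with $\delta_{\rm sub}=0$ and $D=7$, for every lifetime and every class of schedules.*

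*Proof.* Fix $\sigma$, and call an honest party a *member* if it is in $\sigma$ in some round. Put $b(P)=-\infty$ for founders. For any other member $P$, let $b(P)\ge1$ be the round of its earliest $\mathsf{JoinSubnet}$ call that qualifies in Definition 3, and call the party used in that call its *helper*. If $P$ is in $\sigma$ in round $t$, then $b(P)\le t-7$. In particular, the helper $Q$ of $P$ is a member with $b(Q)\le b(P)-7$.

Let $P,P'$ be members, with $b=b(P)$ and $b'=b(P')$. We claim that if $P'$ is active in a round $t\ge\max\{b+2,b'+6\}$, then it knows $P$ at the end of round $t$. We use induction on $\max\{0,b\}+\max\{0,b'\}$, which decreases when either party is replaced by its helper. The claim is immediate for two founders. Otherwise, one of the following cases applies.

- *$b$ is finite and $b'\le b-2$.* By induction, the helper of $P$ knows $P'$ at the end of round $b$. The push then delivers the name $P$ to $P'$ in round $b+2\le t$.
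- *$b'$ is finite and $b\le b'+1$.* By induction, the helper of $P'$ knows $P$ at the end of round $b'+3$. The pull then delivers the name $P$ to $P'$ in round $b'+6\le t$.

Finally, if $P$ and $P'$ are in $\sigma$ in a round $t\ge1$, then $b,b'\le t-7$ and both are active in round $t-1$. By the claim, they know each other before round $t$ begins. This proves $(*)$. ∎
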